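\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\title{A Short Proof of the Generalized Macaulay Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\begin{document}
\maketitle

\begin{abstract}
Nevo extended Macaulay's inequalities from multicomplexes to ranked meet
semi-lattices with the parallelogram property. We give a short proof from
first principles. It splits a family at a single atom and uses a two-term
inequality for the Macaulay function, which we prove by applying it twice to
smaller numbers. Neither Macaulay's theorem nor the Bj\"orner--Vre\'cica
inequalities are used.

The original statement overlooks a degenerate configuration, which we call a
fork, and is false for a poset with four elements. We prove it with forks
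excluded. This amounts to changing one strict inequality in the definition to
a weak one, and is exactly what is needed for the shadow bound to hold above
every element.
\end{abstract}

\section{Introduction}\label{intro}

We begin with the numerical description of $f$-vectors of multicomplexes. Given
$k\geq 0$, a positive integer $n$ can be written in exactly one way as
\begin{equation}\label{expansion}
n=\sum_{j=i}^{k+1}\binom{n_j}{j},\qquad n_{k+1}>\dots>n_i\geq i\geq 1
\end{equation}
(see \cite{Bol}). We call this the \emph{$(k+1)$-expansion} of $n$, and put
$$\partial^k(n)=\sum_{j=i}^{k+1}\binom{n_j-1}{j-1},\qquad \partial^k(0)=0.$$
In particular $\partial^0(n)=1$ for all $n>0$. A \emph{multicomplex} is a
nonempty set of monomials in finitely many variables that is closed under
taking divisors. Its $f$-vector records the number $f_k$ of its monomials of
degree $k+1$.

\begin{thm}[Macaulay \cite{M}]\label{macaulay}
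The $f$-vectors of multicomplexes are the integer sequences with $f_{-1}=1$ and
\begin{equation}\label{ineq}
0\leq\partial^k(f_k)\leq f_{k-1}\qquad\text{for all }k\geq 0.
\end{equation}
\end{thm}

Now let $P$ be a ranked meet semi-lattice whose minimum $\hat 0$ has rank $0$,
and let $f_k$ count its elements of rank $k+1$. We write $x\prec y$ if $y$
covers $x$. The poset $P(x)=\{y\in P: y\geq x\}$ is ranked so that $x$ has rank
$0$. The \emph{shadow} $\partial X$ of $X\subseteq P$ consists of the elements
covered by some member of $X$.

Wegner \cite{W} proved the Kruskal--Katona inequalities for finite $P$ with the
\emph{diamond property}, which says that no interval of length two is a chain.
To obtain a parallel extension of (\ref{ineq}), Nevo introduced the following
weaker condition \cite[Definition 1.5]{N}.

\begin{de}[Parallelogram property]\label{par}
Let $\hat x<y$ in $P$, and let $\rho$ be the rank of $y$ in $P(\hat x)$. Let
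$\hat x=x_0\prec\dots\prec x_r$ be inclusion-maximal among the intervals
$[\hat x,x]$ that are chains of length less than $\rho$. Suppose that
$1\leq i\leq r$, that $x_i<y$, and that either
\begin{itemize}
\item $i<r$ and $x_{i+1}\nleq y$, or
\item $i=r$ and $[\hat x,y]$ is not a chain.
\end{itemize}
$P$ has the \emph{parallelogram property} if in every such situation there is
$y'\prec y$ with $x_{i-1}<y'$ and $x_i\nleq y'$.
\end{de}

Theorem 1.6 of \cite{N} asserts that this property implies (\ref{ineq}) when
$P$ is finite at every rank. Taken literally, the assertion is false. Consider
the four-element meet semi-lattice
$$\hat 0\prec v,\qquad v\prec y_1,\qquad v\prec y_2.$$
Here $\rho\leq 2$ forces $i=r=1$, and every interval is a chain, so Definition
\ref{par} holds vacuously. But the $f$-vector is $(1,1,2)$, and
$\partial^1(2)=2>1$. This configuration turns out to be the only obstruction.

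\begin{de}\label{fork}
Distinct $y_1,y_2\in P$ form a \emph{fork} if there are $u\prec v$ such that
$[u,y_j]=\{u\prec v\prec y_j\}$ for $j=1,2$. A subset of $P$ is
\emph{fork-free} if no two of its elements form a fork in $P$.
\end{de}

Semi-lattices with the diamond property are fork-free. So are multicomplexes,
where $[u,y]=\{u\prec v\prec y\}$ forces $y=v^2/u$. We prove Nevo's theorem in
the following form.

\begin{thm}\label{main}
Let $P$ be a ranked meet semi-lattice with the parallelogram property. Every
finite fork-free set $X$ of elements of rank $k+1$ satisfies
\begin{equation}\label{shadow}
|\partial X|\geq\partial^k(|X|).
\end{equation}
In particular, if $P$ is fork-free and finite at every rank, then $f_{-1}=1$
and (\ref{ineq}) holds.
\end{thm}

The argument in \cite{N} cuts $X$ into as many as $k+1$ layers and recombines
their bounds by two many-term inequalities of Bj\"orner and Vre\'cica
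\cite[Lemma 3.2]{BV}, whose proof depends on Theorem \ref{macaulay}. \'Abrego,
Fern\'andez-Merchant and Llano \cite{AFL} removed that dependence. They deduced
both inequalities, as well as Macaulay's shadow bound for multisets, from a
two-term inequality equivalent to Lemma \ref{two} below. Their proof of it
introduces a second, extended kind of binomial expansion, compares the leading
terms of three expansions, and exchanges terms in an extremal pair. The papers
\cite{N} and \cite{AFL} together give the simplest earlier route known to us.

We shorten this route in two places. The induction cuts $X$ into just two
parts, so the many-term inequalities are not needed. More importantly, the
two-term inequality gets a new proof of a few lines, based on a recursion for
$\partial^k$ and involving no comparison of expansions. The only fact we quote
is the existence and uniqueness of (\ref{expansion}).

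Several ingredients are borrowed. The two-part induction is the one used for
sets in \cite{D,EW}, for the diamond property in \cite{W}, and for multisets in
\cite{AFL}. The injection in Lemma \ref{match} assembles the layer-by-layer
injections of \cite{N}. The function $n-\partial^k(n)$ is the one in Green's
hyperplane restriction theorem \cite{G}, and our regrouping of four numbers in
the proof of Lemma \ref{two} is in the spirit of his use of two hyperplanes in
both orders.

Section \ref{proof} contains the whole proof of Theorem \ref{main}. Section
\ref{forks}, which is not needed for it, shows that the condition on forks is
the right correction.

\section{Macaulay inequalities}\label{proof}

We deduce Theorem \ref{main} from two lemmas and then prove them.

\begin{lem}\label{match}
Let $P$ be as in Theorem \ref{main}, let $a$ be an atom, and let $A$ be a
finite fork-free set of elements above $a$, all of rank $k+1\geq 2$. Then
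$|\partial A|\geq|A|$.
\end{lem}

\begin{lem}\label{two}
For all integers $k\geq 1$ and $p,q\geq 0$,
$$\partial^k(p+q)\leq\max\{p,\ \partial^{k-1}(p)+\partial^k(q)\}.$$
\end{lem}

\noindent\emph{Proof of Theorem \ref{main}}:
We use induction on $k+|X|$, for all $P$ at once. The cases $k=0$ and
$X=\emptyset$ are clear. Otherwise choose an atom $a$ below some member of $X$,
and put $A=X\cap P(a)$ and $B=X\setminus A$. The semi-lattice $P(a)$ inherits
the parallelogram property, and in it $A$ is fork-free and has rank $k$. The
shadow of $A$ in $P(a)$ and the shadow of $B$ in $P$ are disjoint subsets of
$\partial X$, since no element of $\partial B$ lies above $a$. By induction,
$$|\partial X|\geq\partial^{k-1}(|A|)+\partial^k(|B|).$$
Also $|\partial X|\geq|A|$ by Lemma \ref{match}. Lemma \ref{two} now gives
(\ref{shadow}). Taking for $X$ all elements of rank $k+1$ gives (\ref{ineq}).
$\square$

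\medskip
\noindent\emph{Proof of Lemma \ref{match}}:
Take a longest chain $\hat 0=x_0\prec x_1\prec\dots\prec x_r$ with $x_1=a$ and
$r\leq k$ that equals the interval $[\hat 0,x_r]$. For $z\in P$ let $h(z)$ be
the largest $i\leq r$ with $x_i\leq z$. We construct an injection $y\mapsto y'$
from $A$ to $\partial A$.

If $h(y)=r$ and $[\hat 0,y]$ is a chain, then $r=k$ by the choice of our chain,
and we put $y'=x_k$, so that $h(y')=r$. There is at most one such $y\in A$,
because two would form a fork over $x_{k-1}\prec x_k$.

For every other $y\in A$, Definition \ref{par} applies with $i=h(y)\geq 1$ and
gives $y'\prec y$ with $h(y')=i-1<r$. Suppose $y_1$ and $y_2$ of this kind have
the same image $y'$. Then they have the same $i$, so $y_1\wedge y_2$ lies above
both $y'$ and $x_i$, and hence strictly above $y'$. As $y_1$ and $y_2$ cover
$y'$, we get $y_1=y_1\wedge y_2=y_2$. $\square$

\medskip
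For Lemma \ref{two} put $\delta^k(n)=n-\partial^k(n)$. We use only the
following elementary properties, whose verification ends the section.

\begin{lem}\label{facts}
(a) For $k\geq 0$, both $\partial^k$ and $\delta^k$ are nondecreasing.

(b) For $k\geq 1$ and $0\leq m\leq n$,
$$\partial^k(n)\leq m\iff\partial^k(n-m)\leq\delta^{k-1}(m).$$
\end{lem}
By (a), $0\leq\partial^k(n)\leq n$. Taking $m=\partial^k(n)$ in (b) gives
\begin{equation}\label{commute}
\partial^k(\delta^k(n))\leq\delta^{k-1}(\partial^k(n))\qquad(k\geq 1).
\end{equation}

\noindent\emph{Proof of Lemma \ref{two}}:
We use induction on $n=p+q$, for all $k$ at once. Put
$$p_1=\partial^{k-1}(p),\quad p_0=p-p_1,\quad q_1=\partial^k(q),\quad
q_0=q-q_1,$$
and $m=\max\{p,\,p_1+q_1\}\leq n$. The claim $\partial^k(n)\leq m$ is trivial
if $p=0$ or $m=n$, so assume $1\leq p\leq m<n$. By Lemma \ref{facts}(b) it is
enough to show that
\begin{equation}\label{goal}
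\partial^k(n-m)\leq\delta^{k-1}(m).
\end{equation}
If $\partial^{k-1}(m)\leq p_1$, then, as $n-m\leq q$, we have
$\partial^k(n-m)\leq q_1\leq m-p_1\leq\delta^{k-1}(m)$.

Suppose instead that $\partial^{k-1}(m)>p_1=\partial^{k-1}(p)$. Then $k\geq 2$
and $m\neq p$, so
$$m=p_1+q_1,\qquad n-m=p_0+q_0,$$
and both sums are smaller than $n$. Apply the induction hypothesis to
$(k-1,p_1,q_1)$. Since $\partial^{k-1}(m)>p_1$, it gives
$\partial^{k-1}(m)\leq\partial^{k-2}(p_1)+\partial^{k-1}(q_1)$. Subtracting
from $m$ and using (\ref{commute}), we get
$$\delta^{k-1}(m)\geq\delta^{k-2}(p_1)+\delta^{k-1}(q_1)
\geq\partial^{k-1}(p_0)+\partial^k(q_0).$$
Also $\delta^{k-1}(m)\geq\delta^{k-1}(p)=p_0$. The induction hypothesis for
$(k,p_0,q_0)$ now gives (\ref{goal}). $\square$

\medskip
\noindent\emph{Proof of Lemma \ref{facts}}:
(a) As in \cite[Lemma 1]{AFL}, we show that $\partial^k(n+1)-\partial^k(n)$ is
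$0$ or $1$. It is $1$ for $n=0$. Let $n>0$ have the expansion
(\ref{expansion}). If $i>1$, appending $\binom{i-1}{i-1}$ gives the expansion
of $n+1$, and the difference is $1$. If $i=1$, let $c=n_1-1$, and let $t$ be
maximal such that $n_j=c+j$ for all $j\leq t$. The expansion of $n+1$ arises by
replacing $\sum_{j=1}^t\binom{c+j}{j}$ with $\binom{c+t+1}{t}$. The difference
is then $0$, because $\sum_{j=1}^t\binom{c+j-1}{j-1}=\binom{c+t}{t-1}$.

(b) If $m$ has the $k$-expansion $\sum_j\binom{m_j}{j}$ (empty for $m=0$), put
$m^{\langle k\rangle}=\sum_j\binom{m_j+1}{j+1}$, as usual. This is a
$(k+1)$-expansion with no term of lower index $1$. Thus
$\partial^k(m^{\langle k\rangle})=m$ and, by the proof of (a),
$\partial^k(m^{\langle k\rangle}+1)=m+1$. Hence, for all $m,n\geq 0$,
\begin{equation}\label{adjoint}
\partial^k(n)\leq m\iff n\leq m^{\langle k\rangle}.
\end{equation}
By Pascal's rule $\delta^{k-1}(m)=\sum_j\binom{m_j-1}{j}$. This is a
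$k$-expansion once its vanishing terms, which are the last ones, are dropped.
Therefore
$$(\delta^{k-1}(m))^{\langle k\rangle}=\sum_j\binom{m_j}{j+1}
=m^{\langle k\rangle}-m.$$
So by (\ref{adjoint}) both sides of (b) say that $n\leq m^{\langle k\rangle}$.
$\square$

\medskip
\noindent\textbf{Remarks}:
(1) The necessity of (\ref{ineq}) in Theorem \ref{macaulay} has been proved
along the way. For a multicomplex, Lemma \ref{match} is just division by the
variable $a$.

(2) Meets, parallelograms and forks enter only through Lemma \ref{match}. Thus
(\ref{shadow}) holds for all finite $X$ of rank $k+1$ in any ranked poset with
a minimum that has the following property: whenever $u\prec a$, every finite
set $A\subseteq P(a)$ of elements of equal rank satisfies
$|\partial A\cap P(u)|\geq|A|$.

\section{Forks}\label{forks}

The induction in \cite{N} aims at (\ref{shadow}) in all the posets $P(u)$. It
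needs the absence of forks at its inequality (5): an element $y$ for which
$[\hat 0,y]$ is a chain through $x_k$ receives no $y'$ from Definition
\ref{par}, and the count there has room for only one such element. No weaker
correction would achieve that aim.

\begin{prop}\label{sharp}
For a ranked meet semi-lattice $P$ the following are equivalent.

(i) $P$ has the parallelogram property and is fork-free.

(ii) $P$ has the parallelogram property, and in every $P(u)$ the bound
(\ref{shadow}) holds for all $k\geq 0$ and all finite sets $X$ of rank $k+1$.

(iii) $P$ satisfies Definition \ref{par} with ``less than $\rho$'' replaced by
``at most $\rho$''.
\end{prop}

\noindent\emph{Proof}:
Theorem \ref{main} shows that (i) implies (ii). If $y_1,y_2$ form a fork over
$u\prec v$, then their shadow in $P(u)$ is $\{v\}$, while $\partial^1(2)=2$.
So (ii) implies (i).

The two versions of the definition differ only when the chain extends to an
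interval $x_0\prec\dots\prec x_\rho$, and then only for $i=\rho-1\geq 1$. Given
$x_{\rho-1}<y$, the original version demands $y'$ when $[\hat x,y]$ is not a
chain, and (iii) demands it whenever $y\neq x_\rho$. So (iii) adds exactly the
cases in which $y\neq x_\rho$ and $[\hat x,y]$ is a chain. In these cases no
$y'$ exists, and $y$ and $x_\rho$ form a fork. Conversely, every fork gives
such a case with $\rho=2$. Hence (i) and (iii) are equivalent. $\square$

\medskip
\noindent\textbf{Example}:
Forks also occur in the semi-lattices $L'$ of \cite[Example F]{N}. Their
elements are multichains in $L\setminus\{\hat 0\}$, compared term by term from
the top and ranked by the sum of the ranks of their terms. Let $L$ be the face
lattice of a square $Q$, and take all multichains of rank at most $4$. If $v,w$
are the two vertices not on an edge $e$, then $(v\leq Q)$ and $(w\leq Q)$ form
a fork over $(e)\prec(Q)$. Sorting multichains by the ranks of their terms
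gives $f_2=1+8+4=13$ and $f_3=4+4+8+4=20$. But
$20=\binom64+\binom43+\binom22$, so $\partial^3(20)=14>13$. Thus
\cite[Corollary 2.3]{N}, which asserts (\ref{ineq}) for $L'$ whenever $L$ has
the diamond property, also needs a restriction, however Definition \ref{par} is
read.

\medskip
A fork need not spoil the $f$-vector of the whole poset, which suggests a
question.

\begin{prob}
Let $L$ have the diamond property. Which of the semi-lattices $L'$ that contain
forks nevertheless satisfy (\ref{ineq})?
\end{prob}

\end{document}
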